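\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypo}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\pa}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[A short proof of well-posedness for quasi-linear NLS]{A short proof of local well-posedness for quasi-linear Hamiltonian Schr\"odinger equations on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Feola and Iandoli on the Cauchy problem for quasi-linear Hamiltonian Schr\"odinger equations on $\T^d$. It covers large data in $H^s$ for every real $s>d/2+3$. From a single $H^1$ estimate for the linearized equation we deduce that an explicit sequence of Galerkin approximations converges in $C^0([0,T];H^s)$. This gives existence, continuity in time and continuous dependence together. No para-differential calculus, linear existence theory or weak limit is used.
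\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the initial value problem
\begin{equation}\label{NLS}
\ii u_t-\Delta u+P(u)=0\,,\qquad u(0,\cdot)=\varphi\,,\qquad x\in\T^d:=(\R/2\pi\Z)^d\,,
\end{equation}
in any dimension $d\ge1$, with the quasi-linear term
\[
P(u):=(\pa_{\bar y_0}F)(u,\nabla u)-\sum_{j=1}^d\pa_{x_j}\big[(\pa_{\bar y_j}F)(u,\nabla u)\big]\,.
\]
Here $F=F(y_0,\dots,y_d)$ is a real-valued $C^\infty$ function on $\C^{d+1}\simeq\R^{2d+2}$, and $\pa_{y_j},\pa_{\bar y_j}$ are the Wirtinger derivatives. The equation is generated by the Hamiltonian
\[
H(u):=\int_{\T^d}\big(|\nabla u|^2+F(u,\nabla u)\big)\,dx\,.
\]
Our only assumption on $F$ is the following.

\begin{hypo}{\bf (Ellipticity).}\label{hyp}
For $y\in\C^{d+1}$ and $\xi\in\R^d$ put
\[
\gamma_1(y,\xi):=|\xi|^2+\sum_{j,k=1}^d\xi_j\xi_k\,\pa_{y_j}\pa_{\bar y_k}F(y)\,,\qquad
\gamma_2(y,\xi):=\sum_{j,k=1}^d\xi_j\xi_k\,\pa_{\bar y_j}\pa_{\bar y_k}F(y)\,.
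\]
Then $\gamma_1(y,\xi)>|\gamma_2(y,\xi)|$ whenever $\xi\neq0$.
\end{hypo}

We shall prove the following statement, in which $H^s=H^s(\T^d;\C)$.

\begin{theorem}{\bf (Local well-posedness).}\label{main}
Assume Hypothesis \ref{hyp}, and let $s\ge s_1>d/2+3$ and $R>0$ be real numbers. There is $T>0$, depending only on $d,F,s,s_1,R$, such that for every $\varphi$ in
\[
\cB:=\{\varphi\in H^s:\ \|\varphi\|_{H^{s_1}}<R\}
\]
the problem \eqref{NLS} has a solution
\[
u\in C^0([0,T];H^s)\cap C^1([0,T];H^{s-2})\,.
\]
Any solution with this regularity on a subinterval $[0,\tau]$ and with the same datum coincides there with $u$. The map $\varphi\mapsto u$ is continuous from $\cB\subset H^s$ to $C^0([0,T];H^s)$.
\end{theorem}

Some comments on the statement are in order.
\begin{itemize}
\item The main theorem of Feola--Iandoli \cite{FI} assumes that $s>2d+11$, that $F$ vanishes to third order at the origin, and that
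\[
\gamma_1\ge\mathtt c_1|\xi|^2\,,\qquad \gamma_1^2-|\gamma_2|^2\ge\mathtt c_2|\xi|^4
\]
for some $\mathtt c_1,\mathtt c_2>0$. These inequalities imply Hypothesis \ref{hyp}. Their theorem is therefore recovered in full by taking $s_1=s$ and $R=\|\varphi\|_{H^s}+1$.
\item The threshold $d/2+3$ and the control of the lifespan by a low norm are due to Iandoli \cite{Ia}, who states them for polynomial $F$. The contribution of the present note is the proof.
\item Besides ordinary differential equations and Gr\"onwall's lemma, we use only the textbook inequalities listed in Section \ref{sec:ineq}.
\end{itemize}

On the circle, the problem was solved by Baldi--Haus--Montalto \cite{BHM} for small data and by Feola--Iandoli \cite{FI1} for large data. The proof in \cite{FI}, valid in all dimensions, para-linearizes the equation and diagonalizes the resulting system at orders two and one. It then solves linear para-differential problems, runs an iteration, takes a weak limit, and finally proves the two continuity statements. The proof in \cite{Ia} also relies on para-linearization and on the two diagonalizations. It combines the sharper calculus of Berti--Maspero--Murgante \cite{BMM} with a modified energy and artificial viscosity. On $\R^d$, local smoothing allows one to treat non-Hamiltonian equations under a non-trapping condition; see Kenig--Ponce--Vega \cite{KPV} and Marzuola--Metcalfe--Tataru \cite{MMT}.

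Our energy estimates are closest in spirit to the recent work of Shatah--Zeng \cite{SZ}. Along with their results on invariant manifolds, they prove local well-posedness for an abstract class of equations and apply it to Hamiltonian PDEs, including Schr\"odinger equations. They too use the Hessian of the Hamiltonian as an energy, and reach higher norms through the linearized operator. Their setting is the scale of domains of the integer powers of that operator. Solutions are obtained there by a nonlinear change of unknown, the construction of non-autonomous evolution operators, and a fixed point argument. We need none of these three steps, and we reach all real $s$ directly.

Our argument runs as follows. The linearization of \eqref{NLS} is $w_t=\ii Aw$, where $A$ is symmetric and elliptic. Since $Aw$ is orthogonal to $\ii Aw$ for the real scalar product, the quadratic form of $A$ gives an $H^1$ estimate with no loss. This controls differences of solutions. It also controls the functions $(\ii A)^ku_t$, because $u_t$ solves the linearized equation and $[\pa_t,A]$ has the same order as $A$. By ellipticity, these functions control the Sobolev norms of $u$ of odd integer index. Both estimates survive Galerkin truncation. We then cut the datum at frequency $2^n$ and the equation at frequency $4^n$. The increments of the resulting sequence are almost orthogonal in $H^s$, so they can be summed there.

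Two further ingredients are borrowed. Trading space derivatives for time derivatives is a classical device; see Dafermos--Hrusa \cite{DH}, Kato \cite{Kato} and Planchon--Tzvetkov--Visciglia \cite{PTV}. The summation is a form of the Bona--Smith method \cite{BS} with Tao's frequency envelopes \cite{Tao}, as developed by Ifrim--Tataru \cite{IT} and Alazard--Burq--Ifrim--Tataru--Zuily \cite{ABITZ}. Here it is applied directly to finite-dimensional approximations, so that no smooth solutions have to be constructed first. No result of these papers is used below.

Section \ref{sec:2} collects notation and classical inequalities. Section \ref{sec:3} introduces the truncated equations and their linearization. The energy estimates are proved in Section \ref{sec:4}, and Theorem \ref{main} in Section \ref{sec:5}.

\section{Functional setting}\label{sec:2}

We regard $\C^n$ as a real Euclidean space, with $y\cdot z:={\rm Re}\sum_j y_j\bar z_j$. \emph{Linear} and \emph{symmetric} always refer to this real structure. We set
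\[
(f,g):=\int_{\T^d}f\cdot g\,dx\,,\qquad
\|f\|_\s^2:=\sum_{k\in\Z^d}\langle k\rangle^{2\s}|\hat f(k)|^2\,,\qquad \langle k\rangle:=\sqrt{1+|k|^2}\,,
\]
with Fourier coefficients normalized so that $\|f\|_0^2=(f,f)$. Note that $(f,\ii f)=0$. With $\pa_j:=\pa_{x_j}$, define the operator $D$ and its adjoint by
\[
Df:=(f,\pa_1f,\dots,\pa_df)\,,\qquad D^*(g_0,\dots,g_d):=g_0-\sum_{j=1}^d\pa_jg_j\,.
\]
Then $\|Df\|_\s=\|f\|_{\s+1}$ and $\|D^*g\|_\s\le\|g\|_{\s+1}$.

For $1\le N\le\infty$, let $\Pi_N$ be the projection on the Fourier modes with $\langle k\rangle\le N$, and let $X_N:=\Pi_NL^2$. In particular $\Pi_\infty$ is the identity. The operator $\Pi_N$ is symmetric, has norm one in every $H^\s$, and commutes with $\ii$ and with derivatives.

\smallskip
\noindent{\bf Notation.} We fix once and for all a number $r$ with
\[
d/2<r<s_1-3\,.
\]
Time intervals are of the form $[0,\tau]$ with $0<\tau\le1$. The constants in $\lesssim$ and $O(\cdot)$ may depend on $d$, $F$, the regularity indices involved, and the bounds called $\Lambda$ and $M$ below. They never depend on $N$, $t$, $\tau$ or the particular functions considered.

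\subsection{Products and composition}\label{sec:ineq}
By H\"older's inequality, the nondecreasing functions $\s\mapsto\|f\|_\s$ and $\s\mapsto1+\|f\|_\s$ are log-convex. We also use the embedding $H^r\subset C^0$ and the estimates
\begin{align}
\|fg\|_\s&\lesssim\|f\|_r\|g\|_\s\,, &&0\le\s\le r\,,\label{prod1}\\
\|fg\|_\s&\lesssim\|f\|_r\|g\|_\s+\|f\|_\s\|g\|_r\,, &&\s\ge r\,,\label{prod2}\\
\|\Phi(f)\|_\s&\le C\,(1+\|f\|_\s)\,, &&\s\ge0\,.\label{moser}
\end{align}
In Moser's inequality \eqref{moser}, $\Phi$ is any smooth function, and $C$ depends on $d,\Phi,\s$ and an upper bound for $\|f\|_{L^\infty}$. See for instance \cite[Chapter 2]{BCD}; the periodic versions follow by a partition of unity. Estimate \eqref{prod1} is the linear interpolation of its endpoint cases $\s=0$ and $\s=r$.

\subsection{Elliptic operators in divergence form}

\begin{definition}\label{def:ell}
A field $a=a(t,x)$ of symmetric linear maps of $\C^{d+1}$ is \emph{$\Lambda$-elliptic} if $\|a\|_{C^1([0,\tau]\times\T^d)}\le\Lambda$ and, at every point $(t,x)$,
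\begin{equation}\label{LH}
ah\cdot h\ge\Lambda^{-1}|\xi|^2|z|^2\qquad\text{for all } h=(0,\xi_1z,\dots,\xi_dz)\,,\ \ \xi\in\R^d\,,\ z\in\C\,.
\end{equation}
To such a field we associate the symmetric operator $A:=D^*aD$.
\end{definition}

This is the Legendre--Hadamard condition. The next lemma is classical; we include its proof for completeness.

\begin{lemma}{\bf (G\aa rding's inequality).}\label{lem:gar}
Let $a$ be $\Lambda$-elliptic. There is $\lambda>0$, depending only on $\Lambda$ and $d$, such that at each time
\begin{align}
\|f\|_1^2&\lesssim(Af,f)+\lambda\|f\|_0^2\lesssim\|f\|_1^2\,, &&f\in H^1\,,\label{gar}\\
\|f\|_2&\lesssim\|\Pi_NAf\|_0+\|f\|_1\,, &&f\in X_N\,,\ N<\infty\,.\label{ell}
\end{align}
\end{lemma}

\begin{proof}
The upper bound in \eqref{gar} is clear. Let $b$ be the block of $a$ in the variables $y_1,\dots,y_d$, so that
\[
(Af,f)=(b\nabla f,\nabla f)+O(\|f\|_0\|f\|_1)\,.
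\]
Suppose first that $b$ is constant, and view $f$ as $\R^2$-valued. The symbol of the form $(b\nabla f,\nabla f)$ is a real symmetric $2\times2$ matrix, bounded below by $\Lambda^{-1}|\xi|^2$ in view of \eqref{LH}. Plancherel's identity gives $(b\nabla f,\nabla f)\ge\Lambda^{-1}\|\nabla f\|_0^2$.

In general, choose finitely many smooth real functions $\chi_\nu$, depending only on $\Lambda$ and $d$, with $\sum\chi_\nu^2=1$ and with supports so small that $b$ varies by at most $(2\Lambda)^{-1}$ on each. Freezing $b$ on each support, we get
\[
(b\nabla f,\nabla f)=\sum_\nu\big(b\nabla(\chi_\nu f),\nabla(\chi_\nu f)\big)+O(\|f\|_0\|f\|_1)
\ge\frac{\|\nabla f\|_0^2}{2\Lambda}-C\|f\|_0\|f\|_1\,.
\]
Young's inequality yields \eqref{gar}.

If $f\in X_N$, then $\pa_j^2f\in X_N$, and hence
\[
(A\pa_jf,\pa_jf)=-(\Pi_NAf,\pa_j^2f)-\big((\pa_ja)Df,D\pa_jf\big)\lesssim\big(\|\Pi_NAf\|_0+\|f\|_1\big)\|f\|_2\,.
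\]
Applying \eqref{gar} to $\pa_jf$ and summing over $j$ gives \eqref{ell}.
\end{proof}

\section{Linearization of NLS}\label{sec:3}

Put $L(y):=\frac12\big(|y_1|^2+\dots+|y_d|^2+F(y)\big)$, and let $L'$ and $L''$ be its real gradient and Hessian. The components of $L'$ are $2\pa_{\bar y_j}L$, so
\[
G(u):=D^*L'(Du)=-\Delta u+P(u)\,.
\]
Thus the equation in \eqref{NLS} is the case $N=\infty$ of
\begin{equation}\tag{$\cP_N$}
u_t=\ii\,\Pi_NG(u)\,,\qquad u(t)\in X_N\,.
\end{equation}
For finite $N$ this is an ordinary differential equation with a smooth vector field on a finite-dimensional space, and its solutions are smooth in $(t,x)$.

By \eqref{moser}, if $\|u\|_{r+1}\le M$ then
\begin{equation}\label{G}
\|G(u)\|_\s\lesssim1+\|u\|_{\s+2}\,,\qquad\s\ge0\,.
\end{equation}
We also have
\begin{equation}\label{diffG}
G(v)-G(u)=D^*a[u,v]D(v-u)\,,\qquad a[u,v]:=\int_0^1L''\big(Du+\theta D(v-u)\big)\,d\theta\,.
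\end{equation}
With \eqref{prod2} and \eqref{moser}, this shows that $G:H^{\s}\to H^{\s-2}$ is Lipschitz on bounded sets for every $\s\ge r+3$.

We call \emph{$M$-solution} of $(\cP_N)$ on $[0,\tau]$ a solution such that
\[
u\in C^0([0,\tau];H^{r+3})\cap C^1([0,\tau];H^{r+1})\,,\qquad \sup_{[0,\tau]}\|u\|_{r+3}\le M\,.
\]

\begin{lemma}{\bf (Ellipticity of the linearization).}\label{lem:lin}
Let $u$ and $v$ be $M$-solutions of $(\cP_N)$ and $(\cP_{N'})$ on $[0,\tau]$. Then $a[u,v]$ is $\Lambda$-elliptic, with $\Lambda$ depending only on $M,d,r,F$. In particular, so is $a[u,u]=L''(Du)$.
\end{lemma}

\begin{proof}
By \eqref{G} we have $\|u_t\|_{r+1}+\|v_t\|_{r+1}\lesssim1$. Hence $Du$, $Dv$, and with them $a[u,v]$, are bounded in $C^1([0,\tau]\times\T^d)$. For $h$ as in \eqref{LH}, the chain rule gives
\[
L''(y)h\cdot h=\gamma_1(y,\xi)|z|^2+{\rm Re}\big(\gamma_2(y,\xi)\bar z^2\big)\ge(\gamma_1-|\gamma_2|)|z|^2\,.
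\]
By Hypothesis \ref{hyp}, continuity and homogeneity, $\gamma_1-|\gamma_2|\gtrsim|\xi|^2$ when $y$ ranges in a bounded set. Integrating in $\theta$ gives \eqref{LH}.
\end{proof}

\section{Basic energy estimates}\label{sec:4}

The purpose of this section is to establish two bounds that are uniform in the truncation.

\begin{theorem}{\bf (Energy estimates).}\label{thm:en}
Let $u$ be an $M$-solution of $(\cP_N)$ on $[0,\tau]$.

\noindent$(i)$ If $N\le N'\le\infty$ and $v$ is an $M$-solution of $(\cP_{N'})$ on $[0,\tau]$, then
\begin{equation}\label{low}
\sup_{[0,\tau]}\|v-u\|_1\lesssim\|v(0)-u(0)\|_1+\sup_{[0,\tau]}\|(1-\Pi_N)G(u)\|_1\,.
\end{equation}

\noindent$(ii)$ If $N<\infty$ and $m\ge3$ is an odd integer, then
\begin{equation}\label{high}
\sup_{[0,\tau]}\|u\|_m\lesssim1+\|u(0)\|_m\,.
\end{equation}
\end{theorem}

Both follow from one linear inequality, which we prove first.

\subsection{The linear estimate}

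\begin{lemma}\label{lem:H1}
Let $a$ be $\Lambda$-elliptic and $N\le\infty$. Suppose that $w\in C^0([0,\tau];H^2)\cap C^1([0,\tau];H^1)$ takes values in $X_N$ and satisfies
\[
w_t=\ii\,\Pi_NAw+f\,,\qquad f\in C^0([0,\tau];H^1)\,.
\]
Then, for $t\in[0,\tau]$,
\[
\|w(t)\|_1\lesssim\|w(0)\|_1+\int_0^t\|f(t')\|_1\,dt'\,.
\]
\end{lemma}

\begin{proof}
By \eqref{gar}, the energy $E:=(aDw,Dw)+\lambda\|w\|_0^2$ is comparable to $\|w\|_1^2$. Since $a$ is symmetric,
\[
E'=\big((\pa_ta)Dw,Dw\big)+2\big(Aw+\lambda w,\ \ii\,\Pi_NAw+f\big)\,.
\]
The term of highest order vanishes:
\[
(Aw,\ii\,\Pi_NAw)=(\Pi_NAw,\ii\,\Pi_NAw)=0\,.
\]
Moreover $(w,\ii\,\Pi_NAw)=-(\ii Dw,aDw)$ and $(Aw,f)=(aDw,Df)$. Therefore $E'\lesssim E+E^{1/2}\|f\|_1$, and Gr\"onwall's lemma concludes the proof.
\end{proof}

\subsection{Counting derivatives}
In this subsection $N<\infty$ and $u$ is an $M$-solution of $(\cP_N)$. We set
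\[
\mu_\s(t):=1+\|u(t)\|_\s\,,\qquad a:=L''(Du)\,,\qquad B:=\ii\,\Pi_ND^*aD\,.
\]
Differentiation of $(\cP_N)$ gives
\begin{equation}\label{deriv}
\pa_tu_t=Bu_t\,,\qquad \pa_ju_t=B\pa_ju\,.
\end{equation}
For an expression $f$ built from $u$ and an integer $q\ge0$, we write $f\in\cO_q$ if
\[
\|f(t)\|_\s\lesssim\mu_{\s+q}(t)\qquad\text{for all }\s\ge0\,,\ t\in[0,\tau]\,.
\]
As agreed, the constant may depend on $\s$, on $M$ and on the expression, but not on $N$ or $u$. The operators $\pa_j,D,D^*$ map $\cO_q$ to $\cO_{q+1}$, and $\Pi_N$ preserves $\cO_q$. We have $u\in\cO_0$ and, by \eqref{G}, $u_t\in\cO_2$. By \eqref{moser}, every smooth function of $Du$ is in $\cO_1$.

\begin{lemma}\label{lem:count}
Let $g\in\cO_q$. Then $\cO_{q+2}$ contains $Bg$. It contains $[\pa_j,B]g$ if $q\ge1$, and $[\pa_t,B]g$ if $q\ge2$.
\end{lemma}

\begin{proof}
We first prove the product rule
\begin{equation}\label{rule}
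f\in\cO_p\,,\quad g\in\cO_q\,,\quad p\le\min\{3,q\}\qquad\Longrightarrow\qquad fg\in\cO_q\,.
\end{equation}
Since $p\le3$, we have $\|f\|_r\lesssim\mu_{r+p}\le1+M$. For $\s\le r$ the required bound is then \eqref{prod1}. For $\s>r$, estimate \eqref{prod2} has one more term. As $p\le q$, log-convexity bounds it by
\[
\|f\|_\s\|g\|_r\lesssim\mu_{\s+p}\,\mu_{r+q}\le\mu_{r+p}\,\mu_{\s+q}\lesssim\mu_{\s+q}\,.
\]
This proves \eqref{rule}.

The three operators in the statement have the form $\ii\,\Pi_ND^*bD$, with $b$ equal respectively to
\[
a\in\cO_1\,,\qquad \pa_ja\in\cO_2\,,\qquad \pa_ta=L'''(Du)[Du_t]\in\cO_3\,,
\]
where the last inclusion follows from \eqref{rule}. Since $Dg\in\cO_{q+1}$, rule \eqref{rule} gives $bDg\in\cO_{q+1}$ in each case. Applying $\ii\,\Pi_ND^*$ finishes the proof.
\end{proof}

We now introduce the smooth, $X_N$-valued functions
\[
w_0:=u\,,\qquad w_k:=B^{k-1}u_t\quad(k\ge1)\,.
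\]

\begin{lemma}\label{lem:wk}
We have $w_k\in\cO_{2k}$ for $k\ge0$, and
\begin{align}
(\pa_t-B)w_k&\in\cO_{2k}\,, &&k\ge1\,,\label{time}\\
\pa_x^\alpha w_{k+1}-B\pa_x^\alpha w_k&\in\cO_{2k+|\alpha|+1}\,, &&k\ge0\,,\ |\alpha|\ge1\,.\label{space}
\end{align}
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:count}. The expression in \eqref{time} vanishes for $k=1$ by \eqref{deriv}. The general case follows by induction from Lemma \ref{lem:count} and the identity
\[
(\pa_t-B)w_{k+1}=B(\pa_t-B)w_k+[\pa_t,B]w_k\,.
\]
Fix $k$ and call $g_\alpha$ the expression in \eqref{space}. For a unit multi-index $e_j$, we have $g_{e_j}=0$ if $k=0$, by \eqref{deriv}, and $g_{e_j}=[\pa_j,B]w_k\in\cO_{2k+2}$ if $k\ge1$. We conclude by induction on $|\alpha|$, using Lemma \ref{lem:count} and
\[
g_{\alpha+e_j}=\pa_jg_\alpha+[\pa_j,B]\pa_x^\alpha w_k\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:en}}

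\begin{proof}[{\bf Proof of $(i)$}]
By \eqref{diffG}, the difference $w:=v-u$, which takes values in $X_{N'}$, solves
\[
w_t=\ii\,\Pi_{N'}D^*a[u,v]Dw+\ii\,\Pi_{N'}(1-\Pi_N)G(u)\,.
\]
Lemmas \ref{lem:lin} and \ref{lem:H1} give \eqref{low}.
\end{proof}

\begin{proof}[{\bf Proof of $(ii)$}]
Write $m=2K+1$. By Lemma \ref{lem:lin}, the field $a=L''(Du)$ is $\Lambda$-elliptic. Let $n\ge1$ and apply \eqref{ell} to $\pa_x^\alpha w_k$ for all $|\alpha|=n$. Using Lemma \ref{lem:wk}, we find
\[
\|w_k\|_{n+2}\lesssim\sum_{|\alpha|=n}\|B\pa_x^\alpha w_k\|_0+\|w_k\|_{n+1}\lesssim\|w_{k+1}\|_n+\mu_{2k+n+1}\,.
\]
Chain these inequalities for $k=0,\dots,K-1$, with $n=m-2k-2$. The result is
\[
\mu_m\lesssim\|w_K\|_1+\mu_{m-1}\,.
\]
By log-convexity, $\mu_{m-1}\le\mu_0^{1/m}\mu_m^{1-1/m}\lesssim\mu_m^{1-1/m}$. Young's inequality then gives
\begin{equation}\label{coerc}
\mu_m\lesssim1+\|w_K\|_1\,.
\end{equation}
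On the other hand, $w_K$ and $(\pa_t-B)w_K$ belong to $\cO_{2K}$, so their $H^1$ norms are $O(\mu_m)$. Lemma \ref{lem:H1}, applied to $w_K$, and \eqref{coerc} yield
\[
\mu_m(t)\lesssim\mu_m(0)+\int_0^t\mu_m(t')\,dt'\,.
\]
Gr\"onwall's lemma gives \eqref{high}.
\end{proof}

\section{Proof of the main Theorem \ref{main}}\label{sec:5}

Set $M:=R+3$ and fix an odd integer $m\ge s+1$. Since $s>7/2$, we have $m\ge5$. For $\varphi\in\cB$ and $n\ge0$, let $u_n$ be the maximal solution of the ordinary differential equation
\begin{equation}\label{scheme}
\pa_tu_n=\ii\,\Pi_{4^n}G(u_n)\,,\qquad u_n(0)=\Pi_{2^n}\varphi\,,
\end{equation}
in $X_{4^n}$, and put $v_n:=u_{n+1}-u_n$. We shall bound $v_n$ in terms of
\[
\e_n(\varphi):=2^{-nm}+\rho_n(\varphi)\,,\qquad
\rho_n(\varphi):=2^{-nm}\|\Pi_{2^{n+1}}\varphi\|_m+2^{-n}\|(1-\Pi_{2^n})\varphi\|_1\,.
\]
Each $\rho_n$ is a seminorm. For $1<p<m$, summing two geometric series gives
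\begin{equation}\label{env}
\begin{aligned}
\sum_{n\ge0}4^{np}\rho_n(\varphi)^2
&\lesssim\sum_{k\in\Z^d}|\hat\varphi(k)|^2\Big(\langle k\rangle^{2m}\!\!\sum_{2^{n+1}\ge\langle k\rangle}\!\!4^{n(p-m)}+\langle k\rangle^2\!\!\sum_{2^n<\langle k\rangle}\!\!4^{n(p-1)}\Big)\\
&\lesssim\|\varphi\|_p^2\,.
\end{aligned}
\end{equation}
All implicit constants below are independent of $n$ and of $\varphi\in\cB$.

\begin{lemma}{\bf (The approximating sequence).}\label{lem:seq}
There are $n_0\ge0$ and $T\in(0,1]$, depending only on $d,F,s,s_1,R$, with the following property. For all $\varphi\in\cB$ and $n\ge n_0$, the function $u_n$ is an $M$-solution on $[0,T]$, and on this interval
\begin{equation}\label{incr}
\|v_n(t)\|_\s\lesssim2^{n\s}\e_n(\varphi)\,,\qquad1\le\s\le m\,.
\end{equation}
\end{lemma}

\begin{proof}
We first show that \eqref{incr} holds on any interval $[0,\tau]$ on which both $u_n$ and $u_{n+1}$ are $M$-solutions. By \eqref{high},
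\[
\|u_n\|_m+\|u_{n+1}\|_m\lesssim1+\|\Pi_{2^{n+1}}\varphi\|_m\le2^{nm}\e_n\,,
\]
which is the case $\s=m$. Together with \eqref{G} and $m\ge5$, this also gives
\[
\|(1-\Pi_{4^n})G(u_n)\|_1\le4^{-n(m-3)}\|G(u_n)\|_{m-2}\lesssim2^{n(6-m)}\e_n\le2^n\e_n\,.
\]
Since $\|v_n(0)\|_1\le2^n\e_n$, estimate \eqref{low} gives the case $\s=1$. The other cases follow by log-convexity.

By \eqref{env} with $p=s_1$, we have $\e_n\lesssim2^{-ns_1}$. Hence, on any such interval,
\begin{equation}\label{small}
\|v_n(t)\|_{r+3}\le C_*2^{-n\delta}\,,\qquad\delta:=s_1-r-3>0\,,
\end{equation}
where $C_*$ does not depend on $n,\tau,\varphi$. Choose $n_0$ so that
\[
C_*\sum_{n\ge n_0}2^{-n\delta}\le1\,.
\]
On the ball $\|u\|_{r+3}\le R+1$ of the finite-dimensional space $X_{4^{n_0}}$, the vector field $\ii\,\Pi_{4^{n_0}}G$ is bounded in $H^{r+3}$ by some $C_0\ge1$. Put $T:=1/C_0$. As $\|u_{n_0}(0)\|_{r+3}<R$, the solution $u_{n_0}$ exists on $[0,T]$ and stays in that ball.

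Suppose now that $u_{n_0},\dots,u_n$ are $M$-solutions on $[0,T]$. Initially $\|u_{n+1}\|_{r+3}<M$. On any interval $[0,\tau]\subset[0,T]$ on which $u_{n+1}$ is an $M$-solution, \eqref{small} gives
\[
\|u_{n+1}\|_{r+3}\le\|u_{n_0}\|_{r+3}+\sum_{l=n_0}^n\|v_l\|_{r+3}\le R+2<M\,.
\]
Thus $u_{n+1}$ cannot reach the sphere of radius $M$ within $[0,T]$. Being the solution of an ordinary differential equation, it exists on all of $[0,T]$ and is an $M$-solution there. The lemma follows by induction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Let $n_0$ and $T$ be given by Lemma \ref{lem:seq}. Set
\[
c_n:=2^{ns}\e_n(\varphi)\,,\qquad \eta_n(\varphi):=\Big(\sum_{l\ge n}c_l^2\Big)^{1/2}\,.
\]
By \eqref{env} with $p=s$ and the triangle inequality in $\ell^2$, for all $\varphi,\psi\in\cB$ we have
\begin{equation}\label{eta}
\lim_{n\to\infty}\eta_n(\varphi)=0\,,\qquad|\eta_n(\psi)-\eta_n(\varphi)|\lesssim\|\psi-\varphi\|_s\,.
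\end{equation}

{\bf Strong solutions.}
For $n_0\le j\le l$, the Cauchy--Schwarz inequality and \eqref{incr} give
\[
|(v_j,v_l)_{H^s}|\le\|v_j\|_{s+1}\|v_l\|_{s-1}\lesssim2^{j-l}c_jc_l\,.
\]
Consequently, for $n'>n\ge n_0$ and $t\in[0,T]$,
\[
\|u_{n'}-u_n\|_s^2=\Big\|\sum_{j=n}^{n'-1}v_j\Big\|_s^2\lesssim\sum_{j,l\ge n}2^{-|j-l|}c_jc_l\lesssim\eta_n(\varphi)^2\,.
\]
So $u_n$ converges in $C^0([0,T];H^s)$ to a limit $u$, and
\begin{equation}\label{rate}
\sup_{[0,T]}\|u-u_n\|_s\lesssim\eta_n(\varphi)\,.
\end{equation}
Since $G:H^s\to H^{s-2}$ is Lipschitz on bounded sets, $G(u_n)\to G(u)$ in $C^0([0,T];H^{s-2})$. Passing to the limit in the integrated form of \eqref{scheme}, we obtain
\[
u(t)=\varphi+\ii\int_0^tG(u(t'))\,dt'\,.
\]
Hence $u\in C^1([0,T];H^{s-2})$, and $u$ solves \eqref{NLS}.

{\bf Uniqueness.}
Two solutions on $[0,\tau]$ with the stated regularity are $M'$-solutions of $(\cP_\infty)$ for some $M'$. If they have the same datum, they coincide by \eqref{low} with $N=N'=\infty$.

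{\bf Continuity of the solution map.}
Write $u[\varphi]$ and $u_n[\varphi]$ to display the datum. For each $n\ge n_0$, the map $\varphi\mapsto u_n[\varphi]$ is continuous from $\cB$ to $C^0([0,T];H^s)$, by continuous dependence for ordinary differential equations. By \eqref{rate} and \eqref{eta},
\[
\sup_{[0,T]}\|u[\psi]-u[\varphi]\|_s\lesssim\sup_{[0,T]}\|u_n[\psi]-u_n[\varphi]\|_s+\eta_n(\varphi)+\|\psi-\varphi\|_s\,.
\]
Letting first $\psi\to\varphi$ in $H^s$, and then $n\to\infty$, completes the proof.
\end{proof}

\end{document}
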